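# A short proof of the Banakh–Belegradek theorem on spaces of nonnegatively curved surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Belegradek determined the homeomorphism type of the space of complete nonnegatively curved metrics on $S^2$, $RP^2$ and $\mathbb C$, in the smooth and Hölder topologies. We give a short proof of all their main results. Each space is an absolute retract, and an explicit linear projection splits off the space of smooth periodic functions as a factor. We identify this one factor using Fourier series, and Toruńczyk's factor theorem finishes the proof.

## 1. Introduction

Smooth means $C^\infty$, manifolds have no boundary, and $\cong$ means "is homeomorphic to". Fix $\gamma\in[0,\infty]$. The $C^\gamma$ topology is that of $C^\gamma$ convergence on compact sets, in the Hölder sense when $\gamma$ is finite and not an integer.

Let $\mathcal R^\gamma(M)$ be the space of complete smooth Riemannian metrics on $M$ with this topology. Let $\mathcal R^\gamma_{\ge\lambda}(M)$ and $\mathcal R^\gamma_{>\lambda}(M)$ be the subspaces of metrics with curvature $\ge\lambda$ and $>\lambda$. Let $\Sigma$ be the linear span of the standard Hilbert cube in $\ell^2$, and put
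$$\Omega=\ell^2\ \text{ if }\gamma=\infty,\qquad \Omega=\Sigma^\omega\ \text{ if }\gamma<\infty .$$

**Theorem** (Banakh–Belegradek [BB, Theorems 1.1–1.3]).

**(a)** *If $M$ is a connected manifold of positive dimension, then $\mathcal R^\gamma(M)\cong\Omega$.*

**(b)** *Suppose $\gamma$ is not an integer ($\gamma=\infty$ is allowed). Let $M$ be $S^2$ or $RP^2$ with $\lambda\in\mathbb R$, or let $M=\mathbb C$ with $\lambda=0$. Then $\mathcal R^\gamma_{\ge\lambda}(M)\cong\mathcal R^\gamma_{>\lambda}(M)\cong\Omega$.*

**Previous work.** Belegradek and Hu [BH] proved that $\mathcal R^\infty_{\ge0}(\mathbb C)\cong\ell^2$. Writing metrics as $\phi^*(e^{-2u}g_0)$, they decomposed this space into the product of a diffeomorphism group and a set of conformal factors.

The only proof of the full theorem known to me is that of [BB]. For finite $\gamma$ it verifies the axioms of an absorbing space separately for the diffeomorphism groups, for the sets of conformal factors, and for $\mathcal R^\gamma(M)$. This requires a universality theory for function spaces defined by differential inequalities, $Z$-set constructions within each kind of space, and an adaptation of Yagasaki's work on diffeomorphism groups of noncompact surfaces.

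**What is new.** The contribution is the proof, which rests on three observations.

1. The relevant sets of conformal classes, like the set of complete metrics, are subsets of a vector space that are invariant under adding compactly supported sections. One formula shows that such a set is an absolute retract. Another splits off the space $E$ of smooth periodic functions (Proposition 3). We never need to determine the topology of a diffeomorphism group.
2. By the factor theorem, only $E$ has to be recognized, and an explicit Fourier series does this (Lemma 2). No approximation or embedding has to respect a curvature constraint.
3. The curvature of $g_0/v$ is concave in $v$ (Lemma 5). This treats all $\lambda$ at once. It also repairs the case $\lambda<0$, where the convexity statement used in [BB] fails (see the final remark).

No result of [BB] or [BH] is assumed.

## 2. Standard tools

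A metrizable space $Y$ is an *absolute retract* (AR) if every continuous map into $Y$ from a closed subset of a metric space extends to the whole space. Products and retracts of ARs are ARs. By Dugundji's theorem [D], so are nonempty convex subsets of metrizable locally convex spaces.

Let $Q=[0,1]^{\mathbb N}$, where $\mathbb N=\{1,2,\dots\}$. A closed set $Z\subset Y$ is a *$Z$-set* if every continuous map $Q\to Y$ is a uniform limit of continuous maps that miss $Z$.

If $\gamma=\infty$, call a space *admissible* if it is Polish. If $\gamma<\infty$, call it *admissible* if it is homeomorphic to an $F_{\sigma\delta}$ subset of a Polish space (equivalently, of $Q$). Closed subsets of admissible spaces are admissible. We use two general theorems of infinite-dimensional topology, once each.

**Recognition of linear spaces.** *Every infinite-dimensional separable Fréchet space is homeomorphic to $\ell^2$. A separable metrizable locally convex space is homeomorphic to $\Sigma^\omega$ if*

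- (i) *it is an $F_{\sigma\delta}$ subset of a Polish space,*
- (ii) *it is a countable union of $Z$-sets, and*
- (iii) *it contains a closed copy of every $F_{\sigma\delta}$ subset of $Q$.*

The first statement is the Anderson–Kadec theorem [BP]. The second is the uniqueness theorem for absorbing spaces [BM, Theorem 3.1], combined with [BRZ, Theorems 1.3.2, 4.2.1, 4.2.3] applied to the additive group. These results are also used in [BB].

**Factor theorem** (Toruńczyk [T]; for $\Sigma^\omega$ see also [BM, §5]). *If $Y$ is an admissible AR, then $Y\times\Omega\cong\Omega$.*

(In [T] the incomplete case reads $Y\times F^\omega_f\cong F^\omega_f$. Here $Y$ is a retract of a metrizable locally convex space $F$, and $F^\omega_f\subset F^\omega$ consists of the finitely supported sequences. Our statement is the case $F=\Sigma^\omega$: every admissible AR embeds in $\Sigma^\omega$ as a closed set, hence as a retract, and $F^\omega_f=\bigcup_n F^n$ satisfies (i)–(iii).)

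For part (b) we use uniformization, Koebe's distortion theorem, and two textbook estimates.

**Schauder estimate** [GT, Chapter 6 and §8.11]. *Let $\gamma$ be finite and not an integer, and let $D$ be a closed disk. If $w$ and $F$ are smooth on $D$, $\Delta w=\operatorname{div}F$ and $w|_{\partial D}=0$, then $\|w\|_{C^{\gamma+1}}\le C(D,\gamma)\|F\|_{C^\gamma}$.*

**Gradient estimate** [CY]. *On a complete surface of nonnegative curvature, a positive harmonic function $h$ on a ball $B(p,r)$ satisfies $|\nabla h(p)|\le Ch(p)/r$, where $C$ is an absolute constant.*

We also use the elementary continuity properties of operations on smooth maps. Products, and composition with a fixed smooth map, are continuous in the $C^\gamma$ topology. Composition and inversion of diffeomorphisms are continuous in the $C^{\gamma+1}$ topology. Pullback $(\phi,g)\mapsto\phi^*g$ is continuous from $C^{\gamma+1}\times C^\gamma$ to $C^\gamma$. The underlying Hölder estimates are in [BHS, §2].

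## 3. The topological argument

In this section $M$ is a connected manifold of dimension $d\ge1$. Let $L$ be the space of smooth sections of a vector bundle of positive rank over $M$, and let $L_c\subset L$ consist of the compactly supported sections. Function spaces carry the $C^\gamma$ topology unless stated otherwise.

The first lemma is a version of [BB, Lemma 5.2], with a direct proof.

**Lemma 1.** *If $S\subset L$ is a $G_\delta$ set in the $C^\infty$ topology, then $S$ is admissible in the $C^\gamma$ topology. In particular, all the spaces of metrics in the Theorem are admissible.*

*Proof.* The first assertion is clear for $\gamma=\infty$, so let $\gamma<\infty$. Exhaust $M$ by relatively compact open sets $U_1\subset U_2\subset\cdots$. For a fixed choice of metrics and connections, the seminorms
$$p_k(s)=\max_{j\le k}\,\sup_{U_k}|\nabla^js|$$
define the $C^\infty$ topology.

Each ball $\{s\in L:p_k(s-s_0)\le r\}$ is $C^\gamma$-closed in $L$, since bounds on derivatives pass to distributional limits. By separability, every $C^\infty$-open set is a countable union of such balls. So $S$ is $F_{\sigma\delta}$ in $L$. In the completion of $L$, which is a Polish space of $C^\gamma$ sections, the Arzelà–Ascoli theorem gives
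$$L=\bigcap_k\bigcup_N\overline{\{s\in L:p_k(s)\le N\}} .$$
Hence $L$, and therefore $S$, is $F_{\sigma\delta}$ in the completion.

For the last assertion, positive definiteness and the curvature bounds are $G_\delta$ conditions in the $C^\infty$ topology, being open or closed over each $\overline{U_k}$. So is completeness. Indeed, fix $o\in U_1$. A metric $g$ is complete exactly when for every $n$ there is $k$ with $\operatorname{dist}_g(o,M\setminus U_k)>n$, and this inequality is an open condition on $g$. ∎

**Lemma 2.** *The space $E$ of smooth $2\pi$-periodic functions $\mathbb R\to\mathbb R$ is homeomorphic to $\Omega$.*

*Proof.* For $\gamma=\infty$ this is the Anderson–Kadec theorem. Let $\gamma<\infty$, and give $E$ the translation-invariant $C^\gamma$ norm. Fix an integer $m\ge\gamma+3$, so that $\|n^{-m}\cos nx\|=O(n^{-2})$. Recall that a continuous periodic function is smooth exactly when its Fourier coefficients are $O(n^{-k})$ for every $k$. Condition (i) holds by Lemma 1.

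(ii) Let $Z_N$ be the set of $f\in E$ whose $n$th cosine coefficient has absolute value at most $Nn^{-m}$ for all $n\ge1$. These sets are closed and cover $E$. Let $\sigma_nf$ be the Fejér mean of $f$ of degree $n-1$. The operators $\sigma_n$ have norm at most $1$ and converge to the identity pointwise on $E$, hence uniformly on compact sets. The maps
$$f\mapsto\sigma_nf+(N+1)n^{-m}\cos nx$$
therefore converge to the identity uniformly on compact sets. They miss $Z_N$, so $Z_N$ is a $Z$-set.

(iii) Write a nonempty $F_{\sigma\delta}$ set $S\subset Q$ as $\bigcap_k\bigcup_jS_{kj}$, where the $S_{kj}$ are nonempty, closed, and increasing in $j$. Give $Q$ a metric bounded by $1$. Let $\tau:\mathbb R\to[0,1]$ be continuous, equal to $1$ on $[1,2]$ and to $0$ outside $[\frac12,3]$. Enumerate $\mathbb N^3$ without repetition as $(i_n,j_n,k_n)$, $n\in\mathbb N$. For $q=(q_n)\in Q$ put
$$t_n(q)=\tau\big(i_n\operatorname{dist}(q,S_{k_nj_n})\big),\qquad
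\Phi(q)=\sum_{n\ge1}\Big(n^{-m-k_n}\,t_n(q)\cos nx+2^{-n}q_n\sin nx\Big).$$
The series converges in the completion of $E$, uniformly in $q$, and its sine coefficients determine $q$. So $\Phi$ embeds the compact space $Q$ in the completion.

Suppose $q\in S$, and fix $k$. Then $\operatorname{dist}(q,S_{kj})=0$ for all but finitely many $j$. For each remaining $j$, only finitely many $i$ give a nonzero value of $\tau$. Thus only finitely many $n$ have $k_n=k$ and $t_n(q)\neq0$. Since this holds for every $k$, the function $\Phi(q)$ is smooth.

Suppose $q\notin S$. Then for some $k$ we have $0<\operatorname{dist}(q,S_{kj})\le1$ for all $j$. Each of these distances has an integer multiple in $[1,2]$. So the $n$th cosine coefficient equals $n^{-m-k}$ for infinitely many $n$, and $\Phi(q)$ is not smooth.

Hence $\Phi(S)=\Phi(Q)\cap E$ is a closed copy of $S$ in $E$. ∎

**Proposition 3.** *Let $P\subset L$ satisfy $0\in P$ and $P+L_c=P$. Let $V$ be a nonempty convex subset of a metrizable locally convex space. If $P\times V$ is admissible, then $P\times V\cong\Omega$.*

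*Proof.* *Step 1: $P$ is an AR.* Choose a smooth proper function $\rho:M\to[0,\infty)$, and $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$. Let $B$ be a closed subset of a metric space $W$, which we may assume nonempty, and let $f:B\to P$ be continuous. By Dugundji's theorem, $f$ extends to $F:W\to L$. Then
$$w\mapsto\chi\big(\operatorname{dist}(w,B)\,\rho\big)\,F(w)$$
is continuous, equals $f$ on $B$, and takes values in $L_c\subset P$ off $B$.

*Step 2: $E$ is a factor of $P$.* Take a chart of $M$ with coordinates $(x,y)\in\mathbb R\times\mathbb R^{d-1}$ over which the bundle is trivial. Write $s_1$ for the first component of a section $s$. Choose $\beta\in C_c^\infty(\mathbb R^d)$ with
$$\sum_{n\in\mathbb Z}\beta(x+2\pi n,0)^2=1\quad\text{for all }x.$$
(Start with a bump function that is positive on $[0,2\pi]\times\{0\}$, and divide by the square root of this sum.) Define continuous linear maps $e:E\to L_c$ and $r:L\to E$ by
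$$(ef)(x,y)=\big(\beta(x,y)f(x),0,\dots,0\big),\qquad (rs)(x)=\sum_{n\in\mathbb Z}(\beta s_1)(x+2\pi n,0).$$
Then $re=\mathrm{id}$. Put $P_0=P\cap\ker r$. Since $P+L_c=P$, the map
$$P\to P_0\times E,\qquad s\mapsto(s-ers,\ rs)$$
is a homeomorphism, with inverse $(s,f)\mapsto s+ef$.

*Step 3.* Put $Y=P_0\times V$, so that $P\times V\cong Y\times E$. Then $Y$ is a retract of the admissible AR $P\times V$, and so is itself an admissible AR. Lemma 2 and the factor theorem give $P\times V\cong Y\times\Omega\cong\Omega$. ∎

**Proof of Theorem (a).** Fix a complete metric $g_0$. Every smooth metric is uniquely of the form
$$g_A=g_0(e^A\,\cdot\,,\,\cdot\,),$$
where $A$ is a smooth field of $g_0$-symmetric endomorphisms of $TM$. The matrix exponential and logarithm are smooth, so $A\mapsto g_A$ is a homeomorphism. The set $P=\{A:g_A\text{ is complete}\}$ contains $0$, and changing a metric on a compact set preserves completeness. Apply Lemma 1 and Proposition 3, with $V$ a point. ∎

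## 4. Surfaces

Let $\gamma$, $M$ and $\lambda$ be as in (b), and let $X$ be $\mathcal R^\gamma_{\ge\lambda}(M)$ or $\mathcal R^\gamma_{>\lambda}(M)$. Let $g_0$ be the standard metric on $M$, of curvature $\kappa\in\{0,1\}$. Call a smooth metric $g$ *conformally standard* if there is a conformal diffeomorphism $(M,g)\to(M,g_0)$. By uniformization, every metric on $S^2$ or $RP^2$ is conformally standard.

The next lemma is known; see [ES] and [BH, Theorem 4.1]. We prove it using the classical construction of isothermal coordinates from harmonic functions.

**Lemma 4.** *For conformally standard $g$, one can choose conformal diffeomorphisms $\phi_g:(M,g)\to(M,g_0)$ so that $g\mapsto\phi_g$ is continuous from $C^\gamma$ to $C^{\gamma+1}$.*

*Proof.* Our choice will not depend on $\gamma$, so it suffices to treat finite $\gamma$.

*The plane.* Let $\phi_g$ be the unique choice that preserves orientation and fixes $0$ and $1$. Suppose $g_n\to g$, and write $\phi_n=\phi_{g_n}$. Pulling everything back by $\phi_g^{-1}$, we may assume $\phi_g=\mathrm{id}$. Then the matrices $a_n=\sqrt{\det g_n}\;g_n^{-1}$ tend to $I$ in $C^\gamma$.

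Fix $R\ge4$, and write $z=x+iy$ and $D_R=\{|z|<R\}$. Let $x_n\in C^\infty(\overline{D_R})$ be the $g_n$-harmonic function with boundary values $x$, so that $\operatorname{div}(a_n\nabla x_n)=0$. The function $w_n=x_n-x$ vanishes on the boundary and satisfies $\Delta w_n=\operatorname{div}((I-a_n)\nabla x_n)$. The Schauder estimate gives
$$\|w_n\|_{C^{\gamma+1}}\le C\,\|I-a_n\|_{C^\gamma}\big(1+\|w_n\|_{C^{\gamma+1}}\big).$$
Hence $x_n\to x$ in $C^{\gamma+1}(\overline{D_R})$.

The $g_n$-harmonic conjugate $y_n$, normalized by $y_n(0)=0$, satisfies $\nabla y_n=Ja_n\nabla x_n$, where $J$ is rotation by $\pi/2$. So the $g_n$-holomorphic functions $f_n=x_n+iy_n$ tend to the identity in $C^{\gamma+1}(\overline{D_R})$. After composing with complex affine maps that tend to the identity, we may assume that $f_n$ fixes $0$ and $1$. For large $n$, the map $f_n$ is an embedding whose image contains $D_{R-1}$.

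The functions $h_n=\phi_n\circ f_n^{-1}$ are holomorphic and injective on $D_{R-1}$ and fix $0$ and $1$. By Koebe's distortion theorem they form a normal family, and by Hurwitz's theorem their limits are injective. Thus every subsequence of $\phi_n=h_n\circ f_n$ has a further subsequence converging in $C^{\gamma+1}(\overline{D_{R-2}})$ to an injective holomorphic function. Let $R\to\infty$ and diagonalize. The limit is an injective entire function fixing $0$ and $1$, so it is the identity. Therefore $\phi_n\to\mathrm{id}$.

*The sphere* $S^2=\mathbb C\cup\{\infty\}$. Let $\phi_g$ preserve orientation and fix $0,1,\infty$. Apply the planar case in the two charts $z$ and $1/z$.

*The projective plane.* Lift $g$ to a metric $\tilde g$ on $S^2$ invariant under the antipodal map $\alpha(z)=-1/\bar z$. Then $\phi_{\tilde g}\,\alpha\,\phi_{\tilde g}^{-1}$ is an anticonformal involution without fixed points that exchanges $0$ and $\infty$. So it has the form $z\mapsto-c/\bar z$ with $c>0$, and evaluating at $1$ gives $c=-\phi_{\tilde g}(-1)$. The map $c^{-1/2}\phi_{\tilde g}$ depends continuously on $g$ and commutes with $\alpha$. It descends to the required $\phi_g$. ∎

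For the plane, the first assertion of the next lemma is due to Blanc and Fiala [BF], and the criterion (2) below is a variant of [BH, Theorem 1.1]. Both follow quickly from the gradient estimate.

**Lemma 5.** *Every metric in $X$ is conformally standard. The set*
$$V=\{v\in C^\infty(M):v>0,\ g_0/v\in X\}$$
*is nonempty and convex.*

*Proof.* The metric $e^{-2u}g_0$ has curvature $e^{2u}(\kappa+\Delta u)$, where derivatives refer to $g_0$. Substituting $v=e^{2u}$ shows that $g_0/v$ has curvature
$$K(v)=\kappa v+\frac12\Delta v-\frac{|\nabla v|^2}{2v}.\tag{1}$$
The function $(v,\xi)\mapsto|\xi|^2/v$ is convex for $v>0$, so $K(v)$ is concave in $v$ at each point of $M$. Thus $K(v)\ge\lambda$ and $K(v)>\lambda$ are convex conditions. If $M$ is closed, large constants lie in $V$, and we are done.

Let $M=\mathbb C$. The gradient estimate with $r\to\infty$ shows that positive harmonic functions for a metric in $X$ are constant. Such a metric is therefore not conformal to the disk, so it is conformally standard.

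We claim that, when $K(v)\ge0$,
$$g_0/v\text{ is complete}\iff v=O\big(|z|^2\log^2|z|\big)\ \text{ as }z\to\infty.\tag{2}$$
The bound implies completeness because $\int^\infty dr/(r\log r)=\infty$. Conversely, suppose $g=g_0/v$ is complete. For large $|z|$, the unit $g$-ball about $z$ misses $\overline{D_1}$, so $h=\log|\cdot|$ is positive and $g$-harmonic on it. The gradient estimate gives
$$\sqrt{v(z)}\,/\,|z|=|\nabla h(z)|_g\le C\log|z|,$$
which proves (2).

The bound in (2) is preserved by convex combinations, so $V$ is convex. Finally, $v=1+|z|^2$ satisfies this bound and has $K(v)=2/(1+|z|^2)>0$, so it lies in $V$. ∎

**Proof of Theorem (b).** Let $L$ be the space of smooth fields of *trace-free* $g_0$-symmetric endomorphisms of $TM$. Each metric $g=g_B$ is pointwise conformal to $g_A$ for exactly one $A\in L$, namely the trace-free part of $B$. This $A$ depends continuously on $g$. Put
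$$P=\{A\in L:g_A\text{ is conformally standard}\}.$$

Clearly $0\in P$. We check that $P+L_c=P$. If $M$ is closed, then $P=L$. On $\mathbb C$, suppose $g'$ agrees with a conformally standard metric $g$ outside a compact set. Then the conformal structure of $(\phi_g^{-1})^*g'$ is the usual one near infinity, so it extends smoothly to $S^2$. Uniformizing this sphere by a map that fixes $\infty$ shows that $g'$ is conformally standard.

By Lemmas 4 and 5, the map
$$P\times V\to X,\qquad(A,v)\mapsto\phi_{g_A}^*(g_0/v)$$
is a homeomorphism. Its continuous inverse reads off $A$ from the conformal class of $g$, and then $v$ from the equation $g_0/v=(\phi_{g_A}^{-1})^*g$.

The space $X$ is admissible by Lemma 1, and $V$ is nonempty and convex by Lemma 5. Proposition 3 gives $X\cong\Omega$. ∎

**Remark (negative $\lambda$).** Lemma 8.2 of the arXiv version of [BB] asserts that $\{u:e^{2u}(1+\Delta u)\ge\lambda\}$ is convex on $S^2$ and $RP^2$. Its proof needs $\lambda\ge0$, and the assertion is false for $\lambda<0$. To see this, take $u$ with $\Delta u(p)<-2$ at some point $p$, and subtract a large constant so that $u$ lies in the set. Every constant $c$ also lies in the set. At $p$, the midpoint $(u+c)/2$ has curvature $e^{u(p)+c}\big(1+\frac12\Delta u(p)\big)$, which tends to $-\infty$ as $c\to\infty$. The variable $v$ in (1) avoids this problem, so the theorem holds as stated in [BB].
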